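# Nef line bundles of negative self-intersection on compact holomorphic laminations

Claude

*Autonomous unpublished manuscript*

## Introduction

Demailly and Păun conjectured in [DP04] that a nef (1,1)-class with positive top self-intersection on a compact complex manifold contains a Kähler current. Nefness and intersection numbers keep their meaning when the manifold is replaced by a compact holomorphic lamination with an invariant transverse measure. We show that the conjecture is false in this setting. The definitions are given in (0.1) and (0.2).

**Main Theorem.** *There exist a complex manifold $M$ of dimension 6 with a nonsingular holomorphic foliation by surfaces, a compact union of leaves $K\subset M$, an invariant transverse measure whose current $S$ has support $K$, and a line bundle $L$ on $M$ with the following properties.*

*(1) $L$ is nef along $K$.*

*(2) $L^2\cdot S=-1$.*

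*(3) $L$ is not pseudo-effective on $(K,S)$.*

*Moreover, for every $p\ge4$ there is a measured lamination with leaves of dimension $p$ carrying a nef line bundle which has positive top self-intersection and is not pseudo-effective.*

This falls short of deciding the conjecture itself. The manifold $M$ is not compact and $K$ is not analytic, so the case of compact manifolds remains open. The laminated statement is our own formulation; we have not seen it conjectured in print. For manifolds we obtain that the conjecture has no quantitative form with constants depending only on local bounds (4.1).

For compact surfaces the conjecture follows from the work of Buchdahl [Bu99] and Lamari [La99]. Chiose [Ch16] proved it when there is a Hermitian metric with $dd^c\omega=dd^c\omega^2=0$. Guedj and Lu [GL22] proved it when the Monge–Ampère masses of $\omega$-plurisubharmonic functions are uniformly bounded. The recent transcendental Morse inequalities [To26], [LMMQ26] concern manifolds which are Kähler or bimeromorphic to Kähler ones. All these results come with control on the masses created by the error term $-\varepsilon\omega$ in the definition of nefness. Locally, Monge–Ampère masses can be infinite [Ki84]. In our example unbounded mass changes the sign of an intersection number.

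Here is the idea. Blow up $\mathbf C^2$ in a grid of $d\times d$ points, and let $L$ be the ideal sheaf of the exceptional divisor. The grid is cut out by two polynomials of degree $d$, so $L$ has a semipositive metric whose weight grows like $d\log|x|$. Give a long spherical shell around the grid the metric of a Hopf surface. If the shell has length $n$, the growth of the weight can be stopped at the cost of curvature about $-d/n$. The shell has volume about $n$, whereas the grid contributes $-d^2$ to $L^2$. So we arrange
$$d\ll n\ll d^2$$
at infinitely many scales simultaneously, and compactify the resulting surfaces.

Several devices are borrowed. Building a lamination from a space of pointed trees goes back to Kenyon and Ghys [Gh99]. Our trees are stretched versions of the canopy tree of [AW06]. Symbolic dynamics is encoded by piecewise affine maps as in [Mo91].

## Motivation

The conjecture contains a positivity statement:

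*If the Demailly–Păun conjecture holds in dimension $2n$, then $L^n\ge0$ for every nef line bundle $L$ on a compact complex $n$-fold $X$.*

*Proof.* Suppose $L^n<0$. Then $L\boxtimes L$ is nef on $X\times X$, with top self-intersection $\binom{2n}{n}(L^n)^2>0$. Hence $X\times X$ carries a Kähler current, and by [DP04] it is in Fujiki's class $\mathcal C$. So is its submanifold $X$. Pulling $L$ back to a Kähler modification of $X$ gives $L^n\ge0$, a contradiction. ∎

A nef class on $X$ contains a closed positive current $T$, and $L^n=L^{n-1}\cdot T$. It is therefore natural to attempt an induction in which subvarieties are replaced by closed positive currents. The Main Theorem shows that such an induction breaks down in bidimension (2,2) if it uses only nefness along the support.

## Preliminaries

**(0.1)** We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$. A metric with local weight $\varphi$, that is $|e|=e^{-\varphi}$ for a local frame $e$, has curvature form $dd^c\varphi$.

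Let $(M,\omega)$ be a Hermitian manifold and $K\subset M$ a compact set. Following [DPS94], we call a line bundle $L$ *nef along $K$* if for every $\varepsilon>0$ it has a smooth metric whose curvature is $\ge-\varepsilon\omega$ on $T_xM$ for all $x\in K$. This does not depend on $\omega$.

If $S$ is a closed positive current of bidimension $(p,p)$ supported on $K$, we set
$$L^p\cdot S=\int\theta^p\wedge S,$$
where $\theta$ is the curvature of any smooth metric on $L$.

**(0.2)** By a *measured lamination* $(K,S)$ of dimension $p$ we mean a compact union $K$ of leaves of a nonsingular $p$-dimensional holomorphic foliation, together with a holonomy invariant transverse measure with support $K$. Here $S$ is the closed positive current obtained by integrating along the plaques and then against the measure [RS75].

We call $L$ *pseudo-effective* on $(K,S)$ if there is a Borel function $\psi$ on $K$ with the following two properties. First, on almost every leaf $\psi$ is quasi-plurisubharmonic, not identically $-\infty$, and $T=\theta+dd^c\psi\ge0$. Secondly, at least one of these conditions holds:

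(a) $\psi$ is bounded above;

(b) the integral of $T\wedge\omega^{p-1}$ over the lamination is finite.

For a compact manifold, viewed as a single leaf, both (a) and (b) are automatic and this is the usual notion.

**(0.3)** On $\mathbf C^2\setminus\{0\}$ let
$$\sigma=\log|x|,\qquad \eta=|x|^{-2}\,dd^c|x|^2 .$$
The metric $\eta$ is invariant under dilations. We have $dd^c\sigma\ge0$, and the Cauchy–Schwarz inequality gives $0\le d\sigma\wedge d^c\sigma\le\eta/4$. For a smooth function $g$,
$$dd^cg(\sigma)=g'\,dd^c\sigma+g''\,d\sigma\wedge d^c\sigma .$$
Hence, for $\varepsilon>0$,
$$g'\ge0,\ \ g''\ge-4\varepsilon\quad\Longrightarrow\quad dd^cg(\sigma)\ge-\varepsilon\eta. \tag{A}$$
The form $d^c\sigma\wedge dd^c\sigma$ has integral 1 on every sphere about the origin. So Stokes' theorem gives
$$\int_{a<\sigma<b}\bigl(dd^cg(\sigma)\bigr)^2=g'(b)^2-g'(a)^2. \tag{B}$$

**(0.4)** We fix a smooth convex function $\widetilde{\max}(a,b)$ which is nondecreasing in each variable and equals $\max(a,b)$ when $|a-b|\ge1$. Applied to two smooth plurisubharmonic functions it gives a smooth plurisubharmonic function [De12, I.5.18].

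## 1. Construction of the lamination

**(1.1) Tiles.** Let $q_*=0$, and let $q_0,\dots,q_3$ be the four points $(\pm\frac12,\pm\frac12)\in\mathbf C^2$. The *hole* with label $a\in\{*,0,1,2,3\}$ is the open ball of radius $1/10$ about $q_a$. We use three compact complex surfaces with boundary:

- the *cap* is the closed unit ball blown up at the origin;
- the *neck* is the closed unit ball minus the hole $*$;
- the *fork* is the closed unit ball minus the holes $0,1,2,3$.

On each tile we fix a Hermitian metric $\omega_0$ which equals $\eta$ near the unit sphere, and equals the translate of $\eta$ centred at $q_a$ near the boundary of the hole $a$. On the neck we take $\omega_0=\eta$. The maps $x\mapsto q_a+x/10$ are then isometries near the unit sphere.

**(1.2) Heights.** Define
$$n_{-1}=1,\qquad n_0=2,\qquad n_{j+1}=2n_j+n_{j-1}.$$
By induction $n_{j+1}/n_j\in[12/5,\,5/2]$ for $j\ge0$. Therefore
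$$\varepsilon_j:=\frac{2^j}{n_j}\longrightarrow0,\qquad \sum_{j\ge0}\frac{n_j}{4^j}<\infty. \tag{C}$$
Put $k_0=0$ and $k_{j+1}=k_j+n_j$. We shall place caps at height $0$, forks at the heights $k_1,k_2,\dots$, and necks at all other heights.

Write a height $k\ge0$ as $k=k_j+r$ with $0\le r<n_j$. Set $j(k)=j$ and
$$\xi_k=\bigl(2^{-r},\ 2^{-(n_j-r)},\ 2^{-(n_{j-1}+2r)}\bigr)\in\mathbf C^3 .$$
These points are distinct, and their closure $\Theta$ is compact. It consists of the $\xi_k$, which are isolated, and of the limit points
$$(2^{-r},0,0)\ \ (r\ge0),\qquad (0,2^{-r},0)\ \ (r\ge1),\qquad (0,0,0).$$

We partition $\Theta$ into compact sets in two ways. First, $\Theta_{\rm cap}=\{\xi_0\}$, the set $\Theta_{\rm fork}$ consists of the other points with first coordinate 1, and $\Theta_{\rm neck}$ consists of the rest. Secondly, $\Theta'$ and $\Theta''$ consist of the points whose second coordinate is $\le1/4$ and $=1/2$ respectively.

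Let
$$D={\rm diag}(\tfrac12,2,\tfrac14),\qquad R(t_1,t_2,t_3)=(t_2,t_3,t_1).$$

**1.3 Lemma.** *$D$ maps $\Theta'$ bijectively onto $\Theta_{\rm neck}$, and $RD$ maps $\Theta''$ bijectively onto $\Theta_{\rm fork}$. In both cases $\xi_k$ is sent to $\xi_{k+1}$.*

**Proof.** If $r<n_j-1$, then $\xi_k\in\Theta'$ and $D\xi_k=\xi_{k+1}$. If $r=n_j-1$, then $\xi_k\in\Theta''$, and the recursion gives $D\xi_k=(2^{-n_j},1,2^{-n_{j+1}})$. Thus
$$RD\xi_k=(1,2^{-n_{j+1}},2^{-n_j})=\xi_{k+1}.$$
The only limit point in $\Theta''$ is $(0,\frac12,0)$. It goes to $(1,0,0)$, the only limit point in $\Theta_{\rm fork}$. The list in (1.2) shows that $D$ maps the remaining limit points onto those of $\Theta_{\rm neck}$. ∎

**(1.4) The transversal.** Let
$$C=\Bigl\{\sum_{i\ge1}c_i5^{-i}\ :\ c_i\in\{0,1,2,3\}\Bigr\}\subset\mathbf C .$$
This Cantor set is the disjoint union of the four sets $C_c=(c+C)/5$. Let $\nu$ be the probability measure on $C$ for which the digits are independent and uniformly distributed.

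Put $\Sigma=\Theta\times C\subset\mathbf C^4$, and $\Sigma_\tau=\Theta_\tau\times C$ for each type of tile $\tau$. The set $\Sigma$ is also the disjoint union of the five compact sets
$$\Sigma^*=\Theta'\times C,\qquad \Sigma^c=\Theta''\times C_c\quad(0\le c\le3).$$
Consider the affine automorphisms of $\mathbf C^4$
$$f_*(\xi,y)=(D\xi,y),\qquad f_c(\xi,y)=(RD\xi,\,5y-c).$$
By (1.3) they induce bijections $f_*:\Sigma^*\to\Sigma_{\rm neck}$ and $f_c:\Sigma^c\to\Sigma_{\rm fork}$.

The measure
$$\mu=\sum_{k\ge0}4^{-j(k)}\,\delta_{\xi_k}\otimes\nu$$
has support $\Sigma$ and is finite by (C). Each of the five bijections preserves $\mu$. For $f_*$ this is clear. The map $f_c$ raises $j(k)$ by one and multiplies the $\nu$-measure of subsets of $C_c$ by 4, and these effects cancel.

**(1.5) The manifold.** Choose disjoint open neighbourhoods $W_\tau\subset\mathbf C^4$ of the three sets $\Sigma_\tau$. Let $M_0$ be the disjoint union of the products of $W_\tau$ with the tile of type $\tau$.

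Choose disjoint compact neighbourhoods $V_a\subset\bigcup W_\tau$ of the five sets $\Sigma^a$, so small that $f_*(V_*)\subset W_{\rm neck}$ and $f_c(V_c)\subset W_{\rm fork}$. In $M_0$ we identify
$$(s,x)\sim\bigl(f_a(s),\,q_a+x/10\bigr)\qquad\text{for } s\in V_a,\ |x|=1. \tag{D}$$
This pairs off ten disjoint compact subsets of the boundary by homeomorphisms, so the quotient is Hausdorff.

Let $M$ be the open part of the quotient consisting of the interior of $M_0$ and of the seam points with $s$ in the interior of $V_a$. Near a seam we use $(s,x)$ as coordinates, where for $|x|\ge1$ the pair stands for the right hand side of (D). Then $M$ is a complex manifold of dimension 6.

The coordinate changes act separately on $s$ and on $x$. Hence the tiles fit together to a nonsingular holomorphic foliation, and $\omega_0$ defines a smooth semipositive form on $M$. We fix a Hermitian metric $\omega\ge\omega_0$ on $M$.

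For $s\in\Sigma$ let $P_s\subset M$ be the tile over $s$, and put $K=\bigcup_{s\in\Sigma}P_s$. This set is compact. By (1.4), every boundary sphere of a tile over $\Sigma$ is glued to exactly one other such sphere. So $K$ is a union of leaves. Since the $f_a$ preserve $\mu$, this measure is holonomy invariant. Its current is
$$S(\gamma)=\int_\Sigma\Bigl(\int_{P_s}\gamma\Bigr)\,d\mu(s).$$
It is positive and has support $K$. It is closed because the boundary terms in Stokes' formula cancel in pairs.

**(1.6) Blocks.** A tile over $\{\xi_k\}\times C$ is said to have *height* $k$. For $k\ge1$ each of its holes is filled by a tile of height $k-1$. Descending in this way from one tile of height $k$ down to the caps, we obtain a *block* of height $k$.

**1.7 Lemma.** *(a) A block of height $k$ is the closed unit ball blown up in a set $A_k\times A_k$, where $A_k\subset(-1,1)$ has $2^{j(k)}$ elements.*

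*(b) The blocks of height $k$ are disjoint and cover all tiles of height $\le k$. They are parametrized by $C$, with transverse measure $4^{-j(k)}\nu$.*

*(c) Almost every leaf of $K$ is the blow-up of $\mathbf C^2$ in a nonempty discrete set, its exceptional curves being those of its caps.*

**Proof.** (a) Start with $A_0=\{0\}$. By (D) we have $A_k=\frac1{10}A_{k-1}$ at a neck, and $A_k=\{\pm\frac12\}+\frac1{10}A_{k-1}$ at a fork.

(b) Every tile is attached along its outer sphere to a unique hole, and $\mu$ is invariant.

(c) The measure $\mu$ is carried by the tiles of finite height, so almost every leaf contains a cap. Such a leaf is the increasing union of the blocks containing this cap. In the coordinate of the cap, the block of height $k$ is a blown-up ball of radius $10^k$. Every hole has distance $>1/10$ from the unit sphere, so this ball contains $\{|x|\le10^{k-1}\}$. The balls therefore exhaust $\mathbf C^2$. ∎

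## 2. The line bundle

**(2.1)** Let $E\subset M$ be the product of $W_{\rm cap}$ with the exceptional curve of the cap. It is a closed smooth hypersurface. We put
$$L=\mathcal O_M(-E)\subset\mathcal O_M .$$
A metric on $L$ is written $|h|\,e^{-\varphi}$ for local sections $h$. It is smooth if $\varphi$ is smooth off $E$ and $\varphi-\log|x|$ is smooth near $E$. Its curvature is then the smooth extension of $dd^c\varphi$ from $M\setminus E$.

Choose a smooth function $g\le0$ with $g(t)=t$ for $t\le-2$ and $g(t)=0$ for $t\ge-1$. Let $\varphi_0=g(\sigma)$ on the caps and $\varphi_0=0$ elsewhere. This is a smooth metric on $L$; call its curvature $\theta_0$.

**2.2 Proposition.** *$L^2\cdot S=-1$.*

**Proof.** The form $\theta_0$ vanishes outside the caps. By (B), the integral of $\theta_0^2$ over each cap is $-1$. Finally $\mu(\Sigma_{\rm cap})=1$. ∎

The main point is the following lemma.

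**2.3 Lemma.** *Let $j\ge2$ and let $B$ be a block of height $k_{j+1}-1$. Then $L|_B$ has a smooth metric whose weight $\varphi_j$ vanishes near $\partial B$ and whose curvature satisfies*
$$\theta_j\ge-\varepsilon_j\,\omega_0 .$$

**Proof.** Put $d=2^j$ and $n=n_j$, so that $n\ge12$. The block $B$ consists of one block of height $k_j$ surrounded by $n-1$ necks. Use the coordinate $x=(z,w)$ of the inner block. Then $B$ is the ball $|x|\le10^{n-1}$ blown up in $A\times A$, where $A=A_{k_j}$ has $d$ elements. For $|x|\ge1$ we have $\omega_0=\eta$.

(I) Let $P(z)=\prod_{a\in A}(z-a)$ and
$$u=\tfrac12\log\bigl(|P(z)|^2+|P(w)|^2\bigr).$$
The common zeros of $P(z)$ and $P(w)$ are the points of $A\times A$, and at each of them these two functions generate the maximal ideal. Hence they generate $L|_B$. So $u$ is the weight of a smooth metric with semipositive curvature.

For $|x|\ge4$ we have
$$(|x|/3)^d\le\bigl(|x|/\sqrt2-1\bigr)^d\le e^u\le\sqrt2\,(|x|+1)^d\le(3|x|)^d,$$
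that is, $|u-d\sigma|\le d\log3$, where $d\sigma$ denotes the product of the integer $d$ with $\sigma$.

(II) We next make the weight radial. Put
$$v=2d\log|x|-d\log100 .$$
By (I),
$$v-u\le-d\log\tfrac{10}3<-1\quad\text{for }4\le|x|\le10,\qquad v-u\ge d\log\tfrac{10}3>1\quad\text{for }|x|\ge10^3.$$
Define $\tilde u=u$ for $|x|\le10$ and $\tilde u=\widetilde{\max}(u,v)$ for $|x|\ge4$. The two definitions agree on the overlap. By (0.4), $\tilde u$ is again the weight of a smooth semipositive metric, and $\tilde u=v$ for $|x|\ge10^3$.

(III) Finally we stop the growth. Let $t_0=4\log10$ and $t_1=(n-2)\log10$. Since $n\ge12$,
$$t_1-t_0=(n-6)\log10\ge n .$$
So there is a smooth function $G$ with

- $G(t)=2dt-d\log100$ for $t\le t_0$;
- $G$ constant for $t\ge t_1$;
- $G'\ge0$ and $G''\ge-4d/n$ everywhere.

Put
$$\varphi_j=\tilde u-G(t_1)\quad\text{for }|x|\le10^4,\qquad \varphi_j=G(\sigma)-G(t_1)\quad\text{for }|x|\ge10^3.$$
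Again the definitions agree on the overlap, and $\varphi_j=0$ for $|x|\ge10^{n-2}$. The curvature is semipositive for $|x|\le10^4$. For $|x|\ge10^3$ it is $\ge-(d/n)\eta=-\varepsilon_j\omega_0$ by (A). ∎

**2.4 Theorem.** *$L$ is nef along $K$.*

**Proof.** Fix $j\ge2$. Use the same weight $\varphi_j$ on all blocks of height $k_{j+1}-1$, and the weight $0$ on the remaining tiles of $K$, none of which is a cap. These fit together, since $\varphi_j$ vanishes near the boundary of each block.

We claim that the resulting weight is locally independent of $s\in\Sigma$. The finitely many sets $\{\xi_k\}\times C$ with $k<k_{j+1}$ are open and closed in $\Sigma$. Over their complement the weight is zero. Over each of them, the position of a tile inside its block depends only on the first $j$ digits of $y$. This proves the claim.

Near each point of $K$ we extend the weight to $M$ so that it is independent of $s\in\mathbf C^4$. The coordinate changes act separately on $s$ and $x$, so these extensions have the same germs along $K$. As $K$ is compact, they define a smooth metric on a neighbourhood of $K$. Using a cut-off function, we extend it to $M$ without changing it near $K$.

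At points of $K$ the curvature $\theta_j$ is pulled back from the tiles. By (2.3),
$$\theta_j\ge-\varepsilon_j\omega_0\ge-\varepsilon_j\omega$$
on the whole tangent space of $M$. By (C), $\varepsilon_j\to0$. ∎

**2.5 Remark.** No Hermitian metric $\omega'$ near $K$ satisfies $dd^c\omega'\wedge S=0$. Otherwise $\int\theta\wedge\omega'\wedge S$ would be the same number $b$ for all curvature forms $\theta$ of $L$. Choosing $\theta\ge-\varepsilon\omega'$ along $K$, we would get
$$0\le\int(\theta+\varepsilon\omega')^2\wedge S=-1+2\varepsilon b+O(\varepsilon^2),$$
which is false for small $\varepsilon$. On a compact surface such a metric exists by Gauduchon's theorem [Ga77], and the same computation proves $L^2\ge0$.

## 3. Absence of positive currents

**3.1 Theorem.** *Let $(K',S')$ be any measured lamination, possibly a point, and let $L'$ be a line bundle on its ambient manifold. Then $L\boxtimes L'$ is not pseudo-effective on $(K\times K',S\times S')$.*

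**Proof.** Let $\theta'$ be a curvature form of $L'$. Assume that $\psi$ is as in (0.2), with $T=\theta_0+\theta'+dd^c\psi$.

(a) Suppose that $\psi$ is bounded above. Choose a leaf $F\times F'$ on which $T\ge0$, with $F$ as in (1.7c). Choose $x'\in F'$ with $\psi(\cdot,x')\not\equiv-\infty$. The function $\varphi_0+\psi(\cdot,x')$ is plurisubharmonic and bounded above on $F\setminus E$, which is $\mathbf C^2$ minus a nonempty discrete set. It extends plurisubharmonically to $\mathbf C^2$, so it is a finite constant by Liouville's theorem. But it tends to $-\infty$ at the removed points, because $\varphi_0$ does. This is a contradiction.

(b) Suppose that $T$ has finite mass. Take a flow box of $K'$ of transverse measure $m>0$. On its plaques fix a nonnegative form $\chi$ of top degree, with compact support and integral 1.

Let $B$ be a block of height $k_{j+1}-1$ and $U$ one of these plaques. The form $\theta_j\wedge\chi$ is closed and has compact support in the interior of $B\times U$. Moreover $\theta'\wedge\chi=0$ on $U$. So for almost all $(B,U)$,
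$$\int_{B\times U}T\wedge\theta_j\wedge\chi=\int_B\theta_0\wedge\theta_j=\int_B\theta_0^2=-4^j.$$
Here we used that $\varphi_j-\varphi_0$ is smooth and vanishes near $\partial B$, and that $B$ contains $4^j$ caps. Since $T\ge0$ and $\theta_j\ge-\varepsilon_j\omega_0$, we obtain
$$\int_{B\times U}T\wedge\omega_0\wedge\chi\ge4^j/\varepsilon_j .$$
By (1.7b) the blocks have total transverse measure $4^{-j}$. Hence the integral of $T\wedge\omega_0\wedge\chi$ over the lamination is at least $m/\varepsilon_j$, for every $j\ge2$. This integral is bounded by a constant times the mass of $T$. Letting $j\to\infty$ gives a contradiction. ∎

**(3.2) Proof of the Main Theorem.** Statements (1) and (2) are (2.4) and (2.2). Statement (3) is (3.1) with $K'$ a point.

For $p\ge4$ take the lamination $K\times K\times\mathbf P_{p-4}$ with the product measure, and the line bundle $L\boxtimes L\boxtimes\mathcal O(1)$. It is nef by (2.4) and not pseudo-effective by (3.1). Its top self-intersection is
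$$\frac{p!}{2!\,2!\,(p-4)!}\,(L^2\cdot S)^2>0 .\qquad∎$$

## 4. Compact surfaces

**4.1 Theorem.** *There are a constant $c>0$ and smooth rational surfaces $Y_j$, $j\ge2$, with Hermitian metrics $\omega_j$ and Hermitian line bundles $L_j$, all assembled from four fixed pieces, with the following properties.*

*(1) For every $\varepsilon>0$ and all large $j$, the bundle $L_j$ has a metric of curvature $\ge-\varepsilon\omega_j$. Its potential relative to the given metric is bounded, with all derivatives, independently of $j$.*

*(2) $L_j^2\le-c\,{\rm Vol}(Y_j)$ and $(L_j\boxtimes L_j)^4\ge c\,{\rm Vol}(Y_j\times Y_j)$.*

*(3) Neither $L_j$ nor $L_j\boxtimes L_j$ is pseudo-effective.*

**Proof.** The fourth piece is the complement of the open unit ball in $\mathbf P_2$, with a Hermitian metric equal to $\eta$ near its boundary. Attach it to a block of height $k_{j+1}-1$. The result $Y_j$ is the blow-up of $\mathbf P_2$ in $4^j$ points. Let $L_j$ be the ideal sheaf of the exceptional divisor, with the weight $\varphi_0$.

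For (1), choose $i\ge2$ with $\varepsilon_i\le\varepsilon$. For $j\ge i$ use the weight $\varphi_i$ on each block of height $k_{i+1}-1$ in $Y_j$, and the weight 0 elsewhere. This local model does not depend on $j$.

For (2), we have $L_j^2=-4^j$. The number of pieces of $Y_j$ is $1+\sum_{i=0}^jn_i4^{j-i}$, which is $O(4^j)$ by (C).

For (3), both bundles are duals of nonzero effective divisors on projective manifolds. ∎

If the $\omega_j$ were Kähler, the computation in (2.5) would give $L_j^2\ge-O(\varepsilon)\,{\rm Vol}(Y_j)$. Thus even on surfaces, positivity of nef classes depends on the global behaviour of the Hermitian metric.

**4.2 Problem.** Is there a measured lamination of dimension 3 with a nef line bundle which has positive cube and is not pseudo-effective?

**4.3 Problem.** Can $L^2\cdot S<0$ occur for a closed positive current $S$ on a compact complex manifold, with $L$ nef on the whole manifold?
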